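\documentclass[11pt, oneside, reqno]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\lip}{\mathrm{Lip}}

\begin{document}
\title[The Hele-Shaw Problem with Point Injection]{A Short Proof of Global Well-Posedness for the Hele-Shaw Problem with Point Injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang recently proved that the interface equation of planar Hele-Shaw flow with a point source has a global strong solution for every star-shaped Lipschitz initial domain, and that this solution is the only viscosity solution. We give a short proof which assumes only textbook facts about the Laplacian. An obstacle problem produces the fluid region, one rescaling gives its Lipschitz bound, and the mean value property gives the equation. Uniqueness follows by inserting a single $C^{1,1}$ function between a subsolution and a supersolution. No layer potentials, parabolic regularization or higher-order energy estimates are needed.
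\end{abstract}

\maketitle

\section{Introduction}
This paper concerns a viscous fluid which is pumped at a constant rate, through a single point, into the thin gap between two plates. In the absence of surface tension, the pressure $p$ in the wet region $\Omega(t)\subset\R^2$ and the outward normal speed $V$ of its boundary satisfy
\begin{equation}\label{eq:HS}
\left\{
\begin{array}{ll}
-\Delta p=2\pi\delta & \text{in }\Omega(t),\\[2pt]
p=0,\quad V=-\partial_np & \text{on }\partial\Omega(t).
\end{array}
\right.
\end{equation}

\subsection{Main results}
Suppose that $\partial\Omega(t)$ is the curve $\alpha\mapsto e^{\eta(\alpha,t)+i\alpha}$. Liang \cite{Liang} rewrote \eqref{eq:HS} as the interface equation
\begin{equation}\label{eq:interface}
\partial_t\eta+e^{-2\eta}\bigl(G(e^\eta)\eta-1\bigr)=0,
\end{equation}
in which $G$ is the Dirichlet-to-Neumann operator of Definition~\ref{def:DN}. Our aim is a simpler proof of the following result, which contains both versions of the main theorem of that paper \cite[Theorems 1.1 and 8.1]{Liang}.

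\begin{theorem}[Main theorem]\label{thm:main}
Let $\eta_0\in W^{1,\infty}(\T)$, and put $L:=\|\partial_\alpha\eta_0\|_{L^\infty}$, $r_0:=\min e^{\eta_0}$ and $R_0:=\max e^{\eta_0}$. There is a function $\eta$ with $\eta(\cdot,0)=\eta_0$ and
\begin{equation}\label{eq:class}
\eta\in C(\T\times[0,\infty))\cap L^\infty_{\mathrm{loc}}([0,\infty);W^{1,\infty}(\T)),
\qquad
\partial_t\eta\in L^\infty_{\mathrm{loc}}([0,\infty);L^2(\T)),
\end{equation}
which has the following properties.
\begin{enumerate}
\item Equation \eqref{eq:interface} holds in $L^\infty_{\mathrm{loc}}([0,\infty);L^2(\T))$.
\item For all $t\ge0$,
\begin{equation}\label{eq:bounds}
\|\partial_\alpha\eta(\cdot,t)\|_{L^\infty}\le L,
\qquad
\sqrt{r_0^2+2t}\le e^{\eta(\cdot,t)}\le\sqrt{R_0^2+2t}.
\end{equation}
\item For each $T>0$, $\eta$ is the unique viscosity solution on $(0,T)$ with initial value $\eta_0$, in the sense of Definition~\ref{def:visc}.
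\end{enumerate}
\end{theorem}

The outward normal makes the angle $\arctan|\partial_\alpha\eta|$ with the radial direction, so by \eqref{eq:bounds} it never leaves the cone of half-angle $\arctan L$. The constants $C_1<C_2$ of \cite{Liang} can be taken to be $r_0^2$ and any number larger than $R_0^2$.

We call a function satisfying \eqref{eq:class} and (1) a \emph{strong solution}. The proof gives the following further information at no extra cost.

\begin{proposition}\label{prop:extra}
The solution of Theorem~\ref{thm:main} satisfies, almost everywhere,
\begin{equation}\label{eq:extra}
0\le\partial_t\eta\le\frac1{2t},
\qquad
\|\partial_t\eta(\cdot,t)\|_{L^2}\le\frac{\sqrt{2\pi(1+L^2)}}{r_0^2+2t}.
\end{equation}
For any two strong solutions $\eta$ and $\tilde\eta$, the integral $\int_\T(e^{2\eta}-e^{2\tilde\eta})_+\,d\alpha$ is nonincreasing in time. In particular, strong solutions are unique.
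\end{proposition}

The separate results of \cite[Proposition 1.2 and Section 9]{Liang} on Eulerian viscosity solutions are not treated here.

\subsection{Relationship with previous work}
The only earlier proof of Theorem~\ref{thm:main} that we know is Liang's, which adapts the work of Dong--Gancedo--Nguyen \cite{DGN} on the one-phase Muskat problem. It represents $G$ by layer potentials and adds a term $\varepsilon\partial_\alpha^2\eta$ to the equation. The regularized problem is solved globally through $H^1$, $H^2$ and $H^s$ estimates, which use the Cauchy integral on Lipschitz curves and Sobolev bounds for $G$. One then lets $\varepsilon\to0$ in the singular integrals. For uniqueness, a viscosity solution is shown to satisfy the equation at each point where it is $C^{1,1}$, by means of the pointwise boundary estimates of \cite{DGN}. None of these steps occurs below, and we use no result of either paper.

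Closest in method to our existence proof are Gustafsson \cite{Gustafsson} and Alazard--Koch \cite{AK}. Gustafsson solved the injection problem in a weak sense by variational inequalities. Alazard and Koch used an obstacle problem to construct the gravity-driven flow in unbounded domains, and proved that it preserves moduli of continuity and contracts $L^p$ distances. Our comparison argument is a version for graphs of the interposition method of Cardaliaguet--Rouy \cite{CR} and Cardaliaguet--Ley \cite{CL}, recently used also by Turanova--Zhang \cite{TZ}. Thus the individual tools are known. Our contribution is to show that they fit together into a short proof of the whole theorem.

\subsection{Main ideas}
The function $1-G(e^\eta)\eta$ is $2\pi$ times the density, in the variable $\alpha$, of harmonic measure at the source. This is all that the equation involves, so we never estimate $G(e^\eta)$ on general boundary data. The $L^2$ bound comes from integrating one explicit harmonic function against harmonic measure, as in Jerison--Kenig \cite{JK}.

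We construct $\Omega(t)$ for each $t$ separately. Comparing it with a rotated and dilated copy of $\Omega(s)$ gives one inequality, \eqref{eq:master}, which controls $\eta$ in both space and time. A function harmonic in $\Omega(t)$ has the mean value property on the layer $\Omega(t)\setminus\Omega(s)$, and letting $s\uparrow t$ in this identity gives \eqref{eq:interface}. Because the limit is taken from the left, the harmonic function and its domain stay fixed.

In the comparison principle, we test the subsolution and the supersolution with translates of the same $C^{1,1}$ function. The two nonlocal terms are then equal, and only their sign matters.

\subsection{Literature review}
The obstacle formulation originates in Baiocchi's transform \cite{Baiocchi}. It was developed for Hele-Shaw flow by Elliott--Janovsk\'y \cite{EJ}, Sakai \cite{Sakai} and Gustafsson \cite{Gustafsson}. In the form used here, $\Omega(t)$ is the smash sum of $\Omega(0)$ and a disk, in the terminology of Levine--Peres \cite{LP}. The mean value identity is Richardson's law of moments \cite{Richardson}. For the persistence of star-shapedness, see DiBenedetto--Friedman \cite{DF} for weak solutions, Gustafsson--Prokhorov--Vasil'ev \cite{GPV} for analytic ones, and Choi--Jerison--Kim \cite{CJK} for Lipschitz viscosity solutions. Bounding a time derivative by scaling and comparison is an idea of B\'enilan--Crandall \cite{BC}. The square integrability of the Poisson kernel of a Lipschitz domain is due to Dahlberg \cite{Dahlberg}.

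Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim}. For graph interfaces, comparison principles are proved in \cite{CGS,DGN,STT1,STT2}. The doubling of variables that we use is standard \cite{CIL}.

\subsection{Outline of the paper}
After fixing notation in section~\ref{sec:notation}, we proceed in four steps.
\begin{enumerate}
\item Section~\ref{sec:DN} expresses the nonlocal term through harmonic measure.
\item Section~\ref{sec:obstacle} constructs $\eta$ and proves \eqref{eq:bounds}.
\item Section~\ref{sec:visc} shows that strong solutions are viscosity solutions, and proves the comparison principle.
\item Section~\ref{sec:gwp} verifies the equation and concludes.
\end{enumerate}
The appendix states the elliptic theory that we quote and, for completeness, proves two known lemmas.

\section{Notations and Conventions}\label{sec:notation}
Let $\T=\R/2\pi\mathbb Z$ and $\R^2=\C$. We write $B_R$ for the open disk of radius $R$ about the origin, $\chi_E$ and $|E|$ for the indicator and the area of a set $E$, and $a_+=\max\{a,0\}$. The condition $\eta\in L^\infty_{\mathrm{loc}}([0,\infty);W^{1,\infty}(\T))$ has its usual weak* meaning: $\eta$ and $\partial_\alpha\eta$ are bounded on every $\T\times[0,T]$.

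For $f\in\lip(\T)=W^{1,\infty}(\T)$, set
\[
\Omega_f:=\{re^{i\alpha}:0\le r<e^{f(\alpha)}\},
\qquad z_f(\alpha):=e^{f(\alpha)+i\alpha},
\qquad N_f:=(1-if')z_f .
\]
Then $\Omega_f$ is a bounded Lipschitz domain, $z_f$ parametrizes its boundary, and $N_f$ is the outward normal of length $|z_f'|$. For $\varphi\in\lip(\T)$, let $\cH_f\varphi\in H^1(\Omega_f)\cap C(\overline{\Omega_f})$ be the harmonic function with $(\cH_f\varphi)\circ z_f=\varphi$; see Theorem~\ref{thm:dirichlet}.

\section{The Dirichlet-to-Neumann Operator and Harmonic Measure}\label{sec:DN}
Throughout this section $f,g,\varphi\in\lip(\T)$.

\subsection{Dirichlet-to-Neumann operator}
We use the variational definition of \cite[Definitions 4.3 and 5.1]{Liang}.

\begin{definition}[Dirichlet-to-Neumann operator]\label{def:DN}
The distribution $G(e^f)g$ on $\T$ is given by
\[
\langle G(e^f)g,\varphi\rangle:=\int_{\Omega_f}\nabla\cH_fg\cdot\nabla\cH_f\varphi\,dx .
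\]
We abbreviate $P[f]:=1-G(e^f)f$.
\end{definition}

If $f\in C^{1,1}(\T)$, then $\cH_ff\in C^1(\overline{\Omega_f})$ by Theorem~\ref{thm:dirichlet}, and the divergence theorem gives
\begin{equation}\label{eq:classical}
P[f]=1-N_f\cdot(\nabla\cH_ff)\circ z_f .
\end{equation}
Pointwise values of $P[f]$ always refer to this continuous function.

\subsection{Harmonic measure representation}
By the maximum principle and the Riesz representation theorem, there is a unique positive measure $\omega_f$ on $\T$ such that
\begin{equation}\label{eq:hm}
\int_\T v\circ z_f\,d\omega_f=2\pi v(0)
\quad\text{for all }v\in C(\overline{\Omega_f})\text{ harmonic in }\Omega_f .
\end{equation}
Its total mass is $2\pi$.

\begin{proposition}[Representation]\label{prop:rep}
We have $P[f]=\omega_f$. In particular,
\begin{equation}\label{eq:symm}
P[f]\ge0,\qquad P[f(\cdot+\beta)+c]=P[f](\cdot+\beta)\quad\text{for all }\beta,c\in\R .
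\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\rho<\min e^f$, and let $\ell(x):=\log\max\{|x|,\rho\}$ and $v:=\cH_f\varphi$. Since $\ell-\cH_ff\in H^1_0(\Omega_f)$,
\[
\langle G(e^f)f,\varphi\rangle
=\int_{\Omega_f}\nabla\ell\cdot\nabla v\,dx
=\int_\T\int_\rho^{e^{f(\alpha)}}\partial_rv\,dr\,d\alpha
=\int_\T\varphi\,d\alpha-2\pi v(0),
\]
by the mean value property on $\partial B_\rho$. Thus $P[f]=\omega_f$. The invariance in \eqref{eq:symm} holds because rotations and dilations fix the origin and preserve harmonic functions.
\end{proof}

If $g\le f$, then $\Omega_g\subset\Omega_f$. Applying \eqref{eq:hm} to $\cH_f\varphi$ in both domains, we get
\begin{equation}\label{eq:sweep}
\int_\T\varphi\,d\omega_f=\int_\T(\cH_f\varphi)\circ z_g\,d\omega_g .
\end{equation}

\subsection{Properties of the Dirichlet-to-Neumann operator}

\begin{lemma}[Continuity]\label{lem:cont}
If Lipschitz functions $f_n$ converge uniformly to $f$, then $\int\varphi\,d\omega_{f_n}\to\int\varphi\,d\omega_f$. If moreover $(f_n)$ is bounded in $C^{1,1}(\T)$, then $P[f_n]\to P[f]$ uniformly.
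\end{lemma}

\begin{proof}
Subtracting the constant $\|f_n-f\|_{L^\infty}$ from $f_n$ does not change $\omega_{f_n}$, so we may assume $f_n\le f$. The first claim then follows from \eqref{eq:sweep} with $g=f_n$, since $(\cH_f\varphi)\circ z_{f_n}\to\varphi$ uniformly. In the second case, $(P[f_n])$ is bounded in $C^{1/2}(\T)$ by \eqref{eq:classical} and Theorem~\ref{thm:dirichlet}. It is therefore precompact in $C(\T)$, and by the first claim its only limit point is $P[f]$.
\end{proof}

The next proof is the argument of Jerison and Kenig \cite{JK}.

\begin{proposition}[$L^2$ bound]\label{prop:L2}
We have $P[f]\in L^2(\T)$ and $\|P[f]\|_{L^2}^2\le2\pi(1+\|f'\|_{L^\infty}^2)$.
\end{proposition}

\begin{proof}
First let $f$ be smooth, and put $p:=\cH_ff-\log|x|$. On $\partial\Omega_f$ the gradient of $p$ is normal, because $p=0$ there, and $N_f\cdot\nabla p=-P[f]$ by \eqref{eq:classical}. Hence $\nabla p=-P[f]N_f/|N_f|^2$ on $\partial\Omega_f$. The function
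\[
v:=-x\cdot\nabla p=1-x\cdot\nabla\cH_ff
\]
is harmonic in $\Omega_f$ and continuous up to the boundary. It satisfies $v(0)=1$ and $v\circ z_f=P[f]/(1+(f')^2)$. So \eqref{eq:hm} reads
\[
\int_\T\frac{P[f]^2}{1+(f')^2}\,d\alpha=2\pi,
\]
which implies the bound. For Lipschitz $f$, apply this to mollifications of $f$, whose Lipschitz constants are no larger. Lemma~\ref{lem:cont} gives $|\int\varphi\,d\omega_f|^2\le2\pi(1+\|f'\|_{L^\infty}^2)\|\varphi\|_{L^2}^2$ for all $\varphi$, and we conclude by duality.
\end{proof}

Our last property comes from Carleman's principle that harmonic measure increases with the domain.

\begin{proposition}[Integral comparison]\label{prop:kato}
We have $\int_{\{f>g\}}(P[f]-P[g])\,d\alpha\le0$.
\end{proposition}

\begin{proof}
Let $m:=\min\{f,g\}$ and $E:=\{f>g\}$. If $\varphi\ge0$, then $(\cH_f\varphi)\circ z_m$ is nonnegative, and it equals $\varphi$ on $\{m=f\}=\T\setminus E$. By \eqref{eq:sweep}, it follows that $P[f]\ge P[m]$ a.e.\ on $\T\setminus E$. In the same way, $P[g]\ge P[m]$ a.e.\ on $\{m=g\}\supset E$. Since $P[f]$ and $P[m]$ have the same integral over $\T$,
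\[
\int_EP[f]\,d\alpha\le\int_EP[m]\,d\alpha\le\int_EP[g]\,d\alpha .\qedhere
\]
\end{proof}

For functions of $(\alpha,t)$, we apply $P$ at each fixed time. If $\eta$ is continuous on $\T\times I$ and uniformly Lipschitz in $\alpha$, then $t\mapsto P[\eta(\cdot,t)]$ is bounded and weakly continuous in $L^2(\T)$, by Lemma~\ref{lem:cont} and Proposition~\ref{prop:L2}. In particular, $P[\eta]\in L^\infty(I;L^2(\T))$.

\section{Construction of the Interface}\label{sec:obstacle}

\subsection{The obstacle problem}
Let $\mu\ge0$ be a bounded function with compact support. We say that $W\in H^2(\R^2)\cap C^1_c(\R^2)$ is a \emph{barrier for $\mu$} if
\[
W\ge0,\qquad\Delta W\le1-\mu\quad\text{a.e.}
\]
A barrier $U$ is a \emph{solution for $\mu$} if $\Delta U=1-\mu$ a.e.\ on $\{U>0\}$.

\begin{lemma}[Comparison with barriers]\label{lem:barrier}
If $U$ is a solution for $\mu$ and $W$ is a barrier for some $\mu'\ge\mu$, then $U\le W$.
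\end{lemma}

\begin{proof}
On the bounded open set $\{U>W\}$ we have $U>0$, and hence $\Delta(U-W)\ge0$. Since $U-W$ vanishes on its boundary, the maximum principle shows that this set is empty.
\end{proof}

Fix $\eta_0,L,r_0,R_0$ as in Theorem~\ref{thm:main}. We represent the fluid injected up to time $t>0$ by a disk of area $2\pi t$, and set
\[
\Omega(0):=\Omega_{\eta_0},\qquad D_t:=B_{\sqrt{2t}},\qquad\mu_t:=\chi_{\Omega(0)}+\chi_{D_t}.
\]

\begin{proposition}[The fluid region]\label{prop:region}
For each $t>0$ there is a solution $U_t$ for $\mu_t$. The open set $\Omega(t):=\{U_t>0\}$ contains $\Omega(0)\cup D_t$, and
\begin{gather}
B_{\sqrt{r_0^2+2t}}\subset\Omega(t)\subset B_{\sqrt{R_0^2+2t}},\label{eq:disks}\\
\Delta U_t=\chi_{\Omega(t)}-\chi_{\Omega(0)}-\chi_{D_t}\quad\text{a.e.},\label{eq:laplace}\\
|\Omega(t)|=|\Omega(0)|+2\pi t.\label{eq:area}
\end{gather}
\end{proposition}

\begin{proof}
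For $R>0$, let $\rho:=\sqrt{R^2+2t}$ and
\[
W_R(x):=\int_{|x|}^\infty\Bigl(\min\{r^2,R^2\}+\min\{r^2,2t\}-\min\{r^2,\rho^2\}\Bigr)\frac{dr}{2r}.
\]
The integrand is positive for $0<r<\rho$ and zero for $r\ge\rho$, so $\{W_R>0\}=B_\rho$. Differentiating gives $\Delta W_R=\chi_{B_\rho}-\chi_{B_R}-\chi_{D_t}$. Thus $W_R$ is a solution for $\chi_{B_R}+\chi_{D_t}$.

Take a disk $B$ containing the support of $W_{R_0}$, and let $U_t$ be the function given by Lemma~\ref{lem:obstacle} for $\mu_t$ in $B$. Since $U_t=0$ on $\partial B$, the proof of Lemma~\ref{lem:barrier} applies in $B$ and gives $U_t\le W_{R_0}$. So $U_t$ vanishes near $\partial B$, and its extension by zero is a solution for $\mu_t$. Lemma~\ref{lem:barrier} now gives $W_{r_0}\le U_t$, and \eqref{eq:disks} follows.

On the connected open set $\Omega(0)\cup D_t$ we have $\mu_t\ge1$, so $U_t$ is superharmonic there. It is nonnegative, and positive at the origin, so it is positive throughout this set. Consequently the right side of \eqref{eq:laplace} vanishes on $\{U_t=0\}$. So does the left side, a.e., because $U_t\in H^2$. On $\Omega(t)$, \eqref{eq:laplace} holds by the definition of a solution. Integrating \eqref{eq:laplace} over $\R^2$ gives \eqref{eq:area}.
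\end{proof}

\subsection{Lipschitz bounds}

\begin{proposition}[Control in space and time]\label{prop:master}
There is $\eta\in C(\T\times[0,\infty))$ such that $\eta(\cdot,0)=\eta_0$ and $\Omega(t)=\Omega_{\eta(\cdot,t)}$ for all $t$. It is nondecreasing in $t$ and satisfies \eqref{eq:bounds}. For all $\alpha,\beta\in\R$ and $s,t>0$,
\begin{equation}\label{eq:master}
\eta(\alpha+\beta,t)-\eta(\alpha,s)\le\max\Bigl\{L|\beta|,\ \frac12\log\frac ts\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $b$ be any number at least as large as the right side of \eqref{eq:master}, and put $\zeta:=e^{b+i\beta}$. Then $\Omega(0)\subset\zeta\Omega(0)$ and $D_t\subset\zeta D_s$. The function $x\mapsto|\zeta|^2U_s(x/\zeta)$ is a barrier for $\chi_{\zeta\Omega(0)}+\chi_{\zeta D_s}\ge\mu_t$. By Lemma~\ref{lem:barrier} it dominates $U_t$, so
\begin{equation}\label{eq:inclusion}
\Omega(t)\subset\zeta\,\Omega(s).
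\end{equation}
Taking $s=t$, $\beta=0$ and all $b\ge0$, we see that $\Omega(t)$ is star-shaped about the origin. It is also open and bounded, so it meets the ray of angle $\alpha$ in a segment $0\le r<e^{\eta(\alpha,t)}$. This defines $\eta$, and \eqref{eq:inclusion} becomes \eqref{eq:master}.

The case $s=t$ of \eqref{eq:master}, together with \eqref{eq:disks}, gives \eqref{eq:bounds}. The case $\beta=0$, used for both orders of the two times, gives
\begin{equation}\label{eq:time}
0\le\eta(\alpha,t)-\eta(\alpha,s)\le\frac12\log\frac ts\qquad\text{for }0<s<t.
\end{equation}
Hence $\eta$ is continuous for $t>0$. Finally, $\eta(\cdot,t)\ge\eta_0$ because $\Omega(t)\supset\Omega(0)$, and \eqref{eq:area} says that $\int_\T(e^{2\eta(\alpha,t)}-e^{2\eta_0(\alpha)})\,d\alpha=4\pi t$. Thus $\eta(\cdot,t)\to\eta_0$ in $L^1$ as $t\to0$. These functions are all $L$-Lipschitz, so the convergence is uniform.
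\end{proof}

\section{Viscosity Solutions of the Interface Equation}\label{sec:visc}
Multiplying \eqref{eq:interface} by $e^{2\eta}$ turns it into $\cR[\eta]=0$, where
\[
\cR[\psi]:=e^{2\psi}\partial_t\psi-P[\psi].
\]
In this notation, \cite[Definition 7.1]{Liang} reads as follows.

\begin{definition}[Viscosity solution]\label{def:visc}
A \emph{test function} is a function $\psi\in C((0,T);C^{1,1}(\T))$ with $\partial_t\psi\in C(\T\times(0,T))$. An upper semicontinuous $\eta:\T\times[0,T]\to\R$ is a \emph{viscosity subsolution} on $(0,T)$ if $\cR[\psi](\alpha_0,t_0)\le0$ whenever $\psi$ is a test function, $0<r<t_0<T$, and the maximum of $\eta-\psi$ over $\T\times[t_0-r,t_0]$ is nonnegative and attained at $(\alpha_0,t_0)$.

A \emph{viscosity supersolution} is lower semicontinuous and satisfies $\cR[\psi](\alpha_0,t_0)\ge0$ at nonpositive minima of the same kind. A function with both properties is a \emph{viscosity solution}.
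\end{definition}

Both arguments below use the penalty
\[
q(\alpha,t):=1-\cos\alpha+t^2,\qquad(\alpha,t)\in\T\times\R .
\]

\subsection{Strong solutions are viscosity solutions}
Let $f$ and $g$ have the regularity \eqref{eq:class} on $\T\times[t_1,t_2]$. For a.e.\ $\alpha$, the function $t\mapsto\frac12(e^{2f}-e^{2g})_+$ is absolutely continuous, with derivative
\[
\chi_{\{f>g\}}\bigl(\cR[f]-\cR[g]+P[f]-P[g]\bigr).
\]
Integrating, and using Proposition~\ref{prop:kato} at each time, we obtain
\begin{equation}\label{eq:L1}
\biggl[\frac12\int_\T(e^{2f}-e^{2g})_+\,d\alpha\biggr]_{t=t_1}^{t=t_2}
\le\iint_{\{f>g\}}\bigl(\cR[f]-\cR[g]\bigr)\,d\alpha\,dt .
\end{equation}

\begin{proposition}[Consistency]\label{prop:consistency}
Every strong solution $\eta$ is a viscosity solution on every interval $(0,T)$.
\end{proposition}

\begin{proof}
Take $\sigma=1$ for the subsolution property and $\sigma=-1$ for the supersolution property. Let $\psi$ be a test function such that $\sigma(\eta-\psi)$ has a nonnegative maximum over $Q:=\T\times[t_0-r,t_0]$ at $X_0=(\alpha_0,t_0)$. Suppose, for a contradiction, that $\sigma\cR[\psi](X_0)>0$. With $M:=(\eta-\psi)(X_0)$, \eqref{eq:symm} gives
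\[
\cR[\psi+M]=e^{2M}\cR[\psi]+(e^{2M}-1)P[\psi].
\]
Since $\sigma M\ge0$ and $P[\psi]\ge0$, it follows that $\sigma\cR[\psi+M](X_0)>0$. Define
\[
\psi_\varepsilon(X):=\psi(X)+M+\sigma\varepsilon\bigl(q(X-X_0)-\varepsilon\bigr),
\qquad
E_\varepsilon:=\{X\in Q:\sigma(\eta-\psi_\varepsilon)(X)>0\}.
\]
For $\varepsilon>0$ we have $X_0\in E_\varepsilon\subset\{X:q(X-X_0)<\varepsilon\}$. By Lemma~\ref{lem:cont}, $\cR[\psi_\varepsilon](X)$ is jointly continuous in $(\varepsilon,X)\in[0,1]\times Q$. So for small $\varepsilon>0$ we have $\sigma\cR[\psi_\varepsilon]>0$ on $E_\varepsilon$, and $E_\varepsilon$ does not meet $\{t=t_0-r\}$.

Apply \eqref{eq:L1} on $Q$, with $(f,g)=(\eta,\psi_\varepsilon)$ if $\sigma=1$ and $(f,g)=(\psi_\varepsilon,\eta)$ if $\sigma=-1$. The right side equals $-\iint_{E_\varepsilon}\sigma\cR[\psi_\varepsilon]\le0$. On the left, the integral is zero at time $t_0-r$, and it is positive at time $t_0$ because $f(X_0)>g(X_0)$. This is a contradiction.
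\end{proof}

\subsection{Comparison principle}

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $\eta_-$ be a viscosity subsolution and $\eta_+$ a viscosity supersolution on $(0,T)$. If $\eta_-\le\eta_+$ at $t=0$, then $\eta_-\le\eta_+$ on $\T\times[0,T)$.
\end{proposition}

\begin{proof}
Otherwise there are $\bar X=(\bar\alpha,\bar t)$ with $\bar t<T$, and $c>0$, such that
\[
d:=\eta_-(\bar X)-\eta_+(\bar X)-\frac c{T-\bar t}>0 .
\]

\emph{Step 1: doubling the variables.} For $k\in\mathbb N$ and points $X=(\alpha,t)$, $Y=(\beta,s)$, $Z=(\gamma,\tau)$ of $\T\times[0,T]$, let
\[
\Phi_k(X,Y,Z):=\eta_-(X)-\eta_+(Y)-kq(X-Z)-kq(Y-Z)-\frac c{T-\tau},
\]
with the value $-\infty$ at $\tau=T$. This function is upper semicontinuous, so it attains its maximum, which is at least $\Phi_k(\bar X,\bar X,\bar X)=d$. At a maximum point, each of the three penalty terms is at most $\max\eta_--\min\eta_+$. Hence, along a sequence $k\to\infty$, the three maximizing points converge to one point $X_*\in\T\times[0,T)$. By semicontinuity, $\eta_-(X_*)-\eta_+(X_*)\ge d$, so $X_*$ does not lie on $\{t=0\}$.

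We can therefore fix $k$ and a maximum point $X_0=(\alpha_0,t_0)$, $Y_0=(\beta_0,s_0)$, $Z_0=(\gamma_0,\tau_0)$ with $t_0,s_0,\tau_0\in(0,T)$. There $\Phi_k>0$ and $\partial_\tau\Phi_k=0$, which give
\begin{equation}\label{eq:opt}
\eta_-(X_0)>\eta_+(Y_0),\qquad 2k(t_0-\tau_0)+2k(s_0-\tau_0)=\frac c{(T-\tau_0)^2}.
\end{equation}

\emph{Step 2: a common profile.} Put $M:=\max\Phi_k+c/(T-\tau_0)$ and
\begin{align*}
g_-(\gamma)&:=\max_{(\alpha,t)}\bigl[\eta_-(\alpha,t)-kq(\alpha-\gamma,t-\tau_0)\bigr],\\
g_+(\gamma)&:=\min_{(\beta,s)}\bigl[\eta_+(\beta,s)+kq(\beta-\gamma,s-\tau_0)\bigr]+M .
\end{align*}
Then $g_-(\gamma)-g_+(\gamma)=\max_{X,Y}\Phi_k(X,Y,(\gamma,\tau_0))-\max\Phi_k$. So $g_-\le g_+$, with equality at $\gamma_0$, where the two extrema are attained at $X_0$ and $Y_0$. Since $|\partial_\alpha^2q|\le1$, the function $g_-+k\gamma^2/2$ is a supremum of convex functions on $\R$, and $g_+-k\gamma^2/2$ is an infimum of concave ones. Lemma~\ref{lem:insertion} provides $g\in C^{1,1}(\T)$ with $g_-\le g\le g_+$.

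\emph{Step 3: testing.} Consider the test functions
\begin{align*}
\psi_-(\alpha,t)&:=g(\alpha-\alpha_0+\gamma_0)+kq(\alpha_0-\gamma_0,t-\tau_0),\\
\psi_+(\beta,s)&:=g(\beta-\beta_0+\gamma_0)-kq(\beta_0-\gamma_0,s-\tau_0)-M .
\end{align*}
The inequality $g_-\le g$ at $\gamma=\alpha-\alpha_0+\gamma_0$ shows that $\eta_-\le\psi_-$ everywhere, with equality at $X_0$. Likewise $\eta_+\ge\psi_+$, with equality at $Y_0$. By \eqref{eq:symm}, both $P[\psi_-](X_0)$ and $P[\psi_+](Y_0)$ are equal to $a:=P[g](\gamma_0)\ge0$. Definition~\ref{def:visc} yields
\[
2k(t_0-\tau_0)\le e^{-2\eta_-(X_0)}a,
\qquad
-2k(s_0-\tau_0)\ge e^{-2\eta_+(Y_0)}a .
\]
Subtracting and using \eqref{eq:opt}, we reach the contradiction
\[
0<\frac c{(T-\tau_0)^2}\le\bigl(e^{-2\eta_-(X_0)}-e^{-2\eta_+(Y_0)}\bigr)a\le0 .\qedhere
\]
\end{proof}

\section{Global Well-Posedness of the Interface Equation}\label{sec:gwp}
We now prove Theorem~\ref{thm:main} and Proposition~\ref{prop:extra}. Let $\eta$ be the function of Proposition~\ref{prop:master}. We already know that it is continuous, has initial value $\eta_0$, and satisfies part (2) of the theorem.

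\subsection{Strong solution}
Fix $\varphi\in\lip(\T)$, and let
\[
m(t):=\frac12\int_\T\varphi(\alpha)e^{2\eta(\alpha,t)}\,d\alpha=\int_{\Omega(t)}\varphi(\arg x)\,dx .
\]
For $0\le s<t$ we have $\Omega(s)\subset\Omega(t)$, and $|\Omega(t)\setminus\Omega(s)|=2\pi(t-s)$ by \eqref{eq:area}. Hence $m$ is Lipschitz on $[0,\infty)$. We compute its left derivative at a fixed time $t>0$.

Let $v:=\cH_{\eta(\cdot,t)}\varphi$ and $0<s<t$. The functions $U_t$ and $U_s$ are nonnegative, of class $C^1$, and zero outside $\Omega(t)$. So $w:=U_t-U_s\in H^2(\R^2)$ vanishes on $\partial\Omega(t)$ together with its gradient. Integrating by parts and using \eqref{eq:weak}, we get
\[
\int_{\Omega(t)}v\,\Delta w\,dx=-\int_{\Omega(t)}\nabla v\cdot\nabla w\,dx=0 .
\]
By \eqref{eq:laplace} and the mean value property in $D_t\subset\Omega(t)$, this is Richardson's identity
\[
\int_{\Omega(t)\setminus\Omega(s)}v\,dx=\int_{D_t\setminus D_s}v\,dx=2\pi(t-s)\,v(0).
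\]
The layer $\Omega(t)\setminus\Omega(s)$ consists of the points $re^{i\alpha}$ with $e^{\eta(\alpha,s)}\le r<e^{\eta(\alpha,t)}$. By \eqref{eq:time} and the uniform continuity of $v$, the supremum of $|v(re^{i\alpha})-\varphi(\alpha)|$ over the layer tends to zero as $s\uparrow t$. The layer has area $2\pi(t-s)$, so
\[
\lim_{s\uparrow t}\frac{m(t)-m(s)}{t-s}=2\pi v(0)=\int_\T\varphi\,P[\eta(\cdot,t)]\,d\alpha ,
\]
where the last equality is Proposition~\ref{prop:rep}.

A Lipschitz function is the integral of its derivative, and $\varphi$ was arbitrary. Therefore
\[
\frac12e^{2\eta(\cdot,t)}=\frac12e^{2\eta_0}+\int_0^tP[\eta(\cdot,s)]\,ds\qquad\text{in }L^2(\T).
\]
By Proposition~\ref{prop:L2} and \eqref{eq:bounds}, the integrand has norm at most $\sqrt{2\pi(1+L^2)}$, and $e^{2\eta}\ge r_0^2+2t$. The chain rule now gives $\partial_t\eta=e^{-2\eta}P[\eta]$ in $L^\infty([0,\infty);L^2(\T))$, along with the second bound in \eqref{eq:extra}. This proves \eqref{eq:class} and part (1). The first bound in \eqref{eq:extra} follows from \eqref{eq:time}.

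\subsection{Uniqueness}
By Proposition~\ref{prop:consistency}, $\eta$ is a viscosity solution on $(0,T)$. Let $\tilde\eta$ be another one with initial value $\eta_0$. Applying Proposition~\ref{prop:comparison} in both directions gives $\tilde\eta=\eta$ for $t<T$. Viscosity solutions are continuous, so equality also holds at $t=T$. This proves part (3) and completes the proof of Theorem~\ref{thm:main}.

Finally, the right side of \eqref{eq:L1} vanishes when $f$ and $g$ are strong solutions. This gives the remaining assertions of Proposition~\ref{prop:extra}.\qed

\appendix
\section{Analysis Preparations}

\subsection{The Dirichlet problem}
Besides elementary properties of harmonic functions and Sobolev spaces, we quote only the following facts; see \cite[Theorems 8.3, 8.12, 8.29, 8.33 and 8.34]{GT}.

\begin{theorem}\label{thm:dirichlet}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain.
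\begin{enumerate}
\item Every Lipschitz function on $\partial\Omega$ has a unique harmonic extension $v\in H^1(\Omega)\cap C(\overline\Omega)$, and
\begin{equation}\label{eq:weak}
\int_\Omega\nabla v\cdot\nabla w\,dx=0\quad\text{for all }w\in H^1_0(\Omega).
\end{equation}
\item If the boundary and the data are $C^{1,1/2}$, then $v\in C^{1,1/2}(\overline\Omega)$, with a bound depending only on the $C^{1,1/2}$ character of $\Omega$ and the $C^{1,1/2}$ norm of the data. In particular, the $C^{1,1/2}(\overline{\Omega_f})$ norm of $\cH_ff$, whose boundary values are $\log|x|$, is bounded in terms of $\|f\|_{C^{1,1}(\T)}$.
\item If $\Omega$ is a disk, $U\in H^1_0(\Omega)$ and $\Delta U\in L^\infty(\Omega)$, then
\[
\|U\|_{H^2(\Omega)}+\|U\|_{C^{1,1/2}(\overline\Omega)}\le C_\Omega\|\Delta U\|_{L^\infty(\Omega)} .
\]
\end{enumerate}
\end{theorem}

\subsection{The obstacle problem in a disk}
The next lemma and its proof by penalization are classical; see \cite[Chapter IV]{KS}.

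\begin{lemma}\label{lem:obstacle}
Let $B$ be a disk and $0\le\mu\in L^\infty(B)$. There is a nonnegative $U\in H^2(B)\cap C^1(\overline B)$, vanishing on $\partial B$, such that $\Delta U\le1-\mu$ a.e., with equality a.e.\ on $\{U>0\}$.
\end{lemma}

\begin{proof}
Let $\theta_n(y):=\min\{1,ny_+\}$ and $\Theta_n(y):=\int_0^y\theta_n$. The convex coercive functional
\[
\int_B\Bigl(\frac12|\nabla u|^2+\Theta_n(u)-\mu u\Bigr)dx
\]
has a minimizer $u_n\in H^1_0(B)$, which solves $\Delta u_n=\theta_n(u_n)-\mu$. By Theorem~\ref{thm:dirichlet}(3), a subsequence converges to some $U$, strongly in $C^1(\overline B)$ and weakly in $H^2(B)$. Each $u_n$ is superharmonic on $\{u_n<0\}$, so this set is empty, and $U\ge0$. Finally, $\theta_n(u_n)\le1$, with equality for large $n$ on any compact subset of $\{U>0\}$. Passing to the limit gives the claims about $\Delta U$.
\end{proof}

\subsection{Insertion of a \texorpdfstring{$C^{1,1}$}{C1,1} function}
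The last lemma is a special case of a result of Ilmanen \cite{Ilmanen}. The envelope used below follows the approach of Fathi--Zavidovique \cite{FZ} and Bernard \cite{Bernard}.

\begin{lemma}\label{lem:insertion}
Let $g_-\le g_+$ be real $2\pi$-periodic functions such that $g_-+k\gamma^2/2$ is convex and $g_+-k\gamma^2/2$ is concave on $\R$. Then there is $g\in C^{1,1}(\T)$ with $g_-\le g\le g_+$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of $2\pi$-periodic functions $w\le g_+$ for which $w+k\gamma^2/2$ is convex, and let $g$ be its pointwise supremum. Then $g\ge g_-$ and $g\in\mathcal F$. In particular, $g$ is continuous and $g''\ge-k$ as a distribution. For $h\in\R$, set
\[
S_hw(\gamma):=\frac12\bigl(w(\gamma+h)+w(\gamma-h)-kh^2\bigr).
\]
The function $S_hg+k\gamma^2/2$ is convex. Also $S_hg\le S_hg_+\le g_+$, by the concavity assumption. Hence $S_hg\in\mathcal F$, and so $S_hg\le g$. This says that
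\[
g(\gamma+h)+g(\gamma-h)-2g(\gamma)\le kh^2 .
\]
Dividing by $h^2$ and letting $h\to0$ gives $g''\le k$ as a distribution. Thus $|g''|\le k$, and $g\in C^{1,1}(\T)$.
\end{proof}

\end{document}
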